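# Three-body contact in the large-momentum tail of one-dimensional Fermi gases with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the momentum distribution matrix of a one-dimensional (1D) spin-1/2 Fermi gas with spin-orbit coupling (SOC) through order $q^{-8}$. The result holds for any number of atoms and any strength of the interaction and the SOC, with a proven error $O(|q|^{-8-\alpha})$ for every $\alpha<1/2$. The known two-body expansion turns out to be exact through $q^{-7}$ but incomplete at $q^{-8}$, the order at which the laboratory-frame tail first depends on spin. The missing term is $(3D_0-7\mathbf D\cdot\boldsymbol\sigma)/(Lq^8)$, where the three-body contacts $D_0$ and $\mathbf D$ measure the density and polarization of a third atom next to a pair. We evaluate them at weak coupling, and at any repulsion for a single minority atom. At weak coupling and small Raman momentum, the new term dominates the spin-mixing tail and, for repulsion, reverses its predicted sign.

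## I. Introduction

The momentum distribution of a gas with zero-range interactions has a power-law tail whose amplitude, the contact $C$, counts close pairs [1,2]. In 1D the leading tail is proportional to $C/q^4$ for both bosons [3] and spin-1/2 fermions [4,5]. For fermions it is the same for the two spin states, because only singlet pairs interact.

Raman-induced SOC, which has been realized in Fermi gases [6,7], makes the higher-order terms spin dependent. Contact relations with SOC were first derived in three dimensions [8–10]. Qin, Zhang and Zhao [11] then treated the 1D gas. They matched the operator product expansion on two-atom states, with the SOC as a perturbation, and obtained the momentum distribution matrix through $q^{-8}$. Their main finding is the spin-mixing tail

$$
n_{\uparrow\downarrow}(q)\simeq-\frac{16\,m k_0^2\,\Omega\, C}{Lq^8},\tag{1}
$$

where $2k_0$ is the Raman momentum transfer and $\Omega$ is the Raman coupling. An odd-wave interaction was added in Ref. [12].

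Two-atom matching cannot detect operators that involve three atoms. Such operators are known to enter the short-distance expansion for 1D bosons [13], the tail for 1D anyons [14], and correlations of three-dimensional fermions [15]. We know of no calculation of their contribution to the tail for 1D spin-1/2 fermions.

In this paper we derive the tail directly from the $N$-body Schrödinger equation. A three-body contact enters at exactly the order of Eq. (1), and it survives as $k_0\to0$. The complete formula is Eq. (19). Its two-body part is that of Ref. [11]. The three-body term, the error bound and the removal of the weak-SOC assumption are new.

Section II gives the model and Sec. III the short-distance behavior of its eigenstates. The contacts are defined in Sec. IV and the tail is derived in Sec. V. Section VI evaluates the three-body contact, and Sec. VII is a summary. The estimates are proved in the Appendix.

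## II. Model

We set $\hbar=2m=1$ and place $N\ge3$ atoms on a ring of length $L$. After the spin-dependent momentum shift that removes the Raman phase [11],

$$
H=\sum_k a_k^\dagger h(k)a_k+2c\int dx\,P^\dagger(x)P(x),\qquad h(k)=(k+k_0\sigma_z)^2+\Omega\sigma_x+b\sigma_z .\tag{2}
$$

Here $P=\psi_\downarrow\psi_\uparrow$, $c=mg_{1D}=-2/a_{1D}$, and $b$ is a detuning, which is zero in Ref. [11]. The parameters $c,k_0,\Omega,b$ are arbitrary real numbers.

Let $\Psi$ be a normalized eigenstate with energy $E$ and definite total momentum. We study

$$
n_{\sigma\sigma'}(q)=\langle a^\dagger_{q\sigma'}a_{q\sigma}\rangle,\qquad q\in(2\pi/L)\mathbb Z .
$$

In first quantization the interaction is $2c\sum_{i<j}\delta(x_i-x_j)$. The *walls* $x_i=x_j$ divide configuration space into *chambers*. On a wall, $\Psi$ obeys the contact condition: it is continuous, and $\partial\Psi/\partial(x_i-x_j)$ jumps by $c\Psi$.

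We write $W^a$ for the $L^2$ Sobolev space of order $a$. "Piecewise $W^a$" means $W^a$ in each chamber, up to its boundary. Repeated spin indices are summed, and $\epsilon_{\uparrow\downarrow}=-\epsilon_{\downarrow\uparrow}=1$. We fix $0<\alpha<1/2$. Constants in $O(\cdot)$ and $\lesssim$ may depend on $\alpha$, the state and the parameters, but not on $q$.

## III. Two- and three-body physics

Appendix A shows that $\Psi$ is piecewise $W^4$. By the trace theorem, the pair amplitude

$$
\xi(x)=P(x)\Psi
$$

is piecewise $W^{7/2}$. It depends on the pair position $x$ and on the coordinates of $N-2$ spectators.

The Pauli principle makes $\xi$ vanish when a spectator reaches the pair. Appendix B gives the next two orders:

$$
\psi_\sigma(y)\xi(y+r)=-\varphi(r)\chi_\sigma(y)+r^2\tilde\chi_\sigma(y)+O(|r|^{5/2}),\qquad \varphi(r)=r+\frac c4\,r|r| .\tag{3}
$$

The triple amplitude is

$$
\chi_\sigma(y)=[\partial_y\psi_\sigma(y)]\,P(y)\Psi .
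$$

It belongs to $W^1$, and $\tilde\chi$ is the same for both signs of $r$. The error in Eq. (3) is measured in $L^2$ over $y$ and the other coordinates. The equation may be differentiated twice in $r$, with each derivative lowering the error exponent by one.

Consider functions $u_\tau(x)$ whose values are spectator states, with inner product $L^{-1}\int dx\,\langle u_\tau,v_\tau\rangle$. On them, $Q=-i\partial_x$ is the pair momentum and $H$ acts on the spectators. These two operators commute. Define

$$
\|u\|_a=\|(1+Q^2+H-E_0)^{a/2}u\|,
$$

where $E_0$ is the lowest spectator energy. For $|a|\le1$ this norm is equivalent to the $W^a$ norm.

By Eq. (3), $\xi$ and its gradient are continuous when a spectator crosses the pair. Also, $\xi$ obeys the contact condition between spectators. Hence $Q^2\xi$ and $H\xi$ contain no delta functions and are piecewise $W^{3/2}$. Such functions lie in $W^\alpha$, so

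$$
\|\xi\|_{2+\alpha}<\infty .\tag{4}
$$

## IV. Contacts

The operator $\mathcal R=(E-H-Q^2/2)/2$ represents $m[i\partial_t+\partial_x^2/(4m)]$ acting on the pair field. The two-body contacts of Ref. [11] are therefore the spectral moments

$$
C_{jn}=c^2\int dx\,\langle\xi,\mathcal R^jQ^n\xi\rangle,\qquad C=C_{00}.\tag{5}
$$

By Eq. (4), they are finite for $2j+n\le4$.

We define the three-body contacts by

$$
D_\mu=c^3\int dy\,\langle\chi,\sigma_\mu\chi\rangle,\qquad \mu=0,x,y,z,\tag{6}
$$

with $\sigma_0=1$. By Eq. (3), the integrated density ($\mu=0$) or spin density of a third atom at distance $r$ from a pair is $r^2D_\mu/c^3+O(|r|^3)$.

We also use the matrices

$$
T_{\sigma\sigma'}=\frac1L\int dy\,\langle\chi_{\sigma'},\chi_\sigma\rangle,\qquad \tilde T=\operatorname{tr}T-T .
$$

They satisfy $c^3LT=(D_0+\mathbf D\cdot\boldsymbol\sigma)/2$.

## V. Large-momentum tail

### A. Resolvent representation

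Set $K=H-E-q^2$, $Z=q^2+h(q)$ and $f^\sigma_\tau=\epsilon_{\sigma\tau}\xi$. Define

$$
Su=L^{-1/2}\int dy\,e^{-iqy}\psi_\tau^\dagger(y)u_\tau(y).
$$

Commuting $a_q$ through $H$ gives the exact equation

$$
(Z+K)_{\sigma\sigma'}\,a_{q\sigma'}\Psi=-2c\,Sf^\sigma .\tag{7}
$$

Let $z_i=2q^2+O(|q|)$ be the eigenvalues of $Z$ and $\Pi_i$ its projectors. Let $M_{\sigma\sigma'}(z)=\langle Sf^{\sigma'},(z+K)^{-1}Sf^\sigma\rangle$. The resolvent identity gives

$$
n(q)=4c^2\,\Theta[M],\qquad \Theta[M]=-\sum_{i,j}\Pi_i\,\frac{M(z_i)-M(z_j)}{z_i-z_j}\,\Pi_j ,\tag{8}
$$

where the quotient is a derivative if $z_i=z_j$. For a $z$-independent matrix $Y$,

$$
\Theta[z^{-j}Y]=\sum_{l=1}^jZ^{-l}YZ^{l-j-1}.\tag{9}
$$

This is a series in $1/q$ with leading term $jY/(2q^2)^{j+1}$. By Cauchy's estimate, it suffices to know $M$ up to $O(|q|^{-6-\alpha})$ on the disk $|z-2q^2|\le q^2/2$.

Commuting $K$ through $S$ gives, in the sense of quadratic forms,

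$$
KSu=SK_2u+Vu,\qquad K_2=qA+B,\tag{10}
$$

where

$$
A=-2(Q+k_0\sigma_z),\qquad B=H-E+h(Q),
$$

$$
Vu=2cL^{-1/2}\int dy\,e^{-iqy}\epsilon_{\tau\tau'}P^\dagger(y)\psi_{\tau'}(y)u_\tau(y).
$$

The term $V$ is the interaction of the created atom with the spectators. The Pauli principle gives $Vf^\sigma=0$.

Write $f=f^{\sigma'}$, $g=f^\sigma$ and $(u,v)=\langle Su,Sv\rangle$. Appendix C proves

$$
\begin{aligned}
M_{\sigma\sigma'}(z)={}&\frac{(f,g)}z-\frac{(f,K_2g)}{z^2}+\frac{(K_2f,K_2g)}{z^3}\\
&-\frac{q^2}{z^4}\Big[\langle SAf,KSAg\rangle+(A^2f,Bg)+(Bf,A^2g)\Big]\\
&+\frac{q^4}{z^5}(A^2f,A^2g)+O(|q|^{-6-\alpha}).
\end{aligned}\tag{11}
$$

The same expansion holds for $M_2(z)=\langle f,(z+K_2)^{-1}g\rangle$, with $S$ replaced by the identity and $K$ by $K_2$. We evaluate $M_2$ first and then $M-M_2$.

### B. Two-body part

The contribution of $M_2$ to $n$ is $n^{(2)}_{\sigma\sigma'}=4c^2\langle w_{\sigma'\tau},w_{\sigma\tau}\rangle$, where

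$$
w=[H-E+h(q)\otimes1+1\otimes h(Q-q)]^{-1}\epsilon\,\xi .\tag{12}
$$

Since $Q$ and $H$ commute, this requires only the inversion of a $4\times4$ matrix. Up to $O(|q|^{-7})$,

$$
w_{\uparrow\downarrow}=\frac{\xi}{2[(q+k_0-Q/2)^2-\mathcal R]},\qquad w_{\downarrow\uparrow}=\frac{-\xi}{2[(q-k_0-Q/2)^2-\mathcal R]} .
$$

Their sum is $-2k_0\xi/q^3$ to leading order. The Raman term converts this sum into $w_{\uparrow\uparrow}\simeq w_{\downarrow\downarrow}\simeq k_0\Omega\,\xi/q^5$, and these two components differ by $O(|q|^{-7})$. Therefore

$$
Ln^{(2)}(q)=\begin{pmatrix}F(q+k_0)&0\\0&F(q-k_0)\end{pmatrix}-\frac{8k_0^2\Omega C}{q^8}\sigma_x+O(|q|^{-8-\alpha}),\tag{13}
$$

$$
F(q)=\frac C{q^4}+\frac{2C_{01}}{q^5}+\frac{4C_{10}+5C_{02}}{2q^6}+\frac{12C_{11}+5C_{03}}{2q^7}+\frac{48C_{20}+168C_{12}+35C_{04}}{16q^8}.\tag{14}
$$

To bound the error, put $\Lambda^2=1+Q^2+|\mathcal R|$. The matrix in Eq. (12) is bounded below by a constant times $q^2+\Lambda^2$. The Taylor remainder is thus $O(q^{-4}|\Lambda/q|^{4+\alpha})$ on the whole spectrum, and its expectation is controlled by Eq. (4).

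Equations (13) and (14) reproduce the result of Ref. [11].

### C. Three-body part

The anticommutation relations give

$$
(u,v)=\langle u,v\rangle-\int ds\,e^{iqs}\,\Gamma_{u,v}(s),
$$

$$
\Gamma_{u,v}(s)=\frac1L\int dy\,\big\langle\psi_\tau(y)u_{\tau'}(y+s),\,\psi_{\tau'}(y+s)v_\tau(y)\big\rangle .\tag{15}
$$

For every pair $u,v$ in Eq. (11), the exchange function $\Gamma_{u,v}$ is bounded, by the trace theorem.

After applying Eq. (9), each exchange term in $n(q)$ has the form $q^{-a}\int ds\,e^{iqs}\Gamma(s)$. We shall know $\Gamma$ near $s=0$ up to $O(|s|^\beta)$, with $a+\beta\ge15/2$. Appendix E proves that all these integrals can then be evaluated by the rule

$$
s^k\to0,\qquad s^k\operatorname{sgn}s\to\frac{2\,k!}{(-iq)^{k+1}},\tag{16}
$$

with a total error $O(|q|^{-8-\alpha})$ in $n(q)$. We write $\doteq$ for equality under this rule.

Equation (3) gives the behavior of $g$, $Ag$ and $Bg$ when the pair is at distance $r$ from a spectator. Apart from the common factor $-\epsilon\chi$, their profiles are

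$$
\varphi(r),\qquad 2i\varphi'(r),\qquad -2\varphi''(r).
$$

The corrections are polynomials that start at orders $r^2$, $r$ and $1$, respectively. The factor 2 in the last profile arises because $H\xi$ and $Q^2\xi$ have the same jump, $\nabla\xi$ being continuous there.

In Eq. (15), the first factor has $r=s$ and the second has $r=-s$. The second is also based at $y+s$ instead of $y$. Since $\chi\in W^1$, its autocorrelation is twice continuously differentiable, and its overlap with a shifted $L^2$ function is Lipschitz. The shift therefore changes only the polynomial part of $\Gamma$, within the errors listed below.

The spin indices contract to $\tilde T_{\sigma\sigma'}$. The singular part of $\Gamma_{u,v}$ is thus $\tilde T$ times the leading singular part of $\overline{u(s)}\,v(-s)$, where $u$ and $v$ stand for the profiles:

| $u,v$ | singular part of $\Gamma_{u,v}$ | $\beta$ | $a$ | $-\int ds\,e^{iqs}\Gamma_{u,v}\doteq$ |
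|---|---|---|---|---|
| $f,g$ | $-\frac c2\lvert s\rvert^3\,\tilde T$ | $7/2$ | $4$ | $6c\tilde T/q^4$ |
| $f,Ag$ | $\frac{3ic}2s\lvert s\rvert\,\tilde T$ | $5/2$ | $5$ | $-6c\tilde T/q^3$ |
| $f,Bg$ | $c\lvert s\rvert\,\tilde T$ | $3/2$ | $6$ | $2c\tilde T/q^2$ |
| $Af,Ag$ | $4c\lvert s\rvert\,\tilde T$ | $3/2$ | $6$ | $8c\tilde T/q^2$ |
| $Af,Bg$ and $Bf,Ag$ | $-2ic\operatorname{sgn}s\;\tilde T$ | $1/2$ | $7$ | $-4c\tilde T/q$ |

Here $a$ is the leading power, and the higher powers in Eq. (9) contribute only $O(|q|^{-9})$. Pairs in which both entries carry $B$ or $A^2$ have $a=8$ and $\beta=0$, so they drop out.

The exchange parts of $(f,g)$, $(f,K_2g)$ and $(K_2f,K_2g)$ are therefore $6c\tilde T/q^4$, $-4c\tilde T/q^2$ and $0$. For the remaining term of Eq. (11), Appendix D gives

$$
\langle SAf,KSAg\rangle-\langle Af,K_2Ag\rangle\doteq8c\,T_{\sigma\sigma'} .\tag{17}
$$

Hence

$$
M-M_2\doteq\frac{6c\tilde T}{q^4z}+\frac{4c\tilde T}{q^2z^2}-\frac{8cq^2T}{z^4}.\tag{18}
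$$

By Eqs. (8) and (9), this adds to $n(q)$ the term

$$
\frac{4c^3}{q^8}\Big(\frac32\tilde T+\tilde T-T\Big)=\frac{c^3\,(10\operatorname{tr}T-14T)}{q^8}.
$$

### D. Complete tail and laboratory frame

Combining the two parts, we find for every eigenstate of Eq. (2) with definite total momentum, and every $\alpha<1/2$,

$$
\boxed{\;Ln(q)=\begin{pmatrix}F(q+k_0)&0\\0&F(q-k_0)\end{pmatrix}+\frac{3D_0-7\,\mathbf D\cdot\boldsymbol\sigma-8k_0^2\Omega C\,\sigma_x}{q^8}+O(|q|^{-8-\alpha}).\;}\tag{19}
$$

Every constant in the derivation is bounded by a power of $1+|E|$. (For $q^2\lesssim1+|E|$, use $0\le n\le1$.) Equation (19) therefore also holds in the canonical ensemble at any temperature, with thermally averaged contacts.

For $2k_0\in(2\pi/L)\mathbb Z$, the laboratory distributions $n^{\rm lab}_\uparrow(k)=n_{\uparrow\uparrow}(k-k_0)$ and $n^{\rm lab}_\downarrow(k)=n_{\downarrow\downarrow}(k+k_0)$ are defined at the same momenta. With the mass restored, the spin-dependent tails are

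$$
n_{\uparrow\downarrow}(q)\simeq-\frac{16mk_0^2\Omega C+7(D_x-iD_y)}{Lq^8},\qquad n^{\rm lab}_\uparrow(k)-n^{\rm lab}_\downarrow(k)\simeq-\frac{14D_z}{Lk^8}.\tag{20}
$$

The first formula replaces Eq. (1). The second term has no counterpart at this order in the two-body theory. Neither new term can be absorbed into the two-body contacts, which are spin scalars.

## VI. Evaluation of the three-body contact

### A. Weak coupling

Take $b=0$ and $\Omega>0$. At $c=k_0=0$, the ground state consists of two Fermi seas with $N_\pm$ atoms polarized along $\pm x$. Suppose that it is nondegenerate, with $N_->N_+\ge1$ both odd. Put

$$
\nu_\pm=\frac{N_\pm}L,\qquad \kappa_\pm=\frac1L\sum_{k\ \rm occupied}k^2=\frac{\pi^2N_\pm(N_\pm^2-1)}{3L^3}.
$$

As $(c,k_0)\to0$, the ground state converges in $L^2$. It also stays bounded in the piecewise $W^4$ norm, because the estimates of Appendix A are uniform for bounded parameters. By interpolation, $\xi$ and $\chi$ converge to their free values. Wick's theorem then gives

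$$
\frac{C}{c^2L}\to\nu_+\nu_-,\qquad \frac{D_x}{c^3L}\to\nu_+\nu_-(\kappa_+-\kappa_-).
$$

Thus

$$
\lim_{|q|\to\infty}q^8\operatorname{Re}n_{\uparrow\downarrow}(q)=c^2\nu_+\nu_-\Big[7c(\kappa_--\kappa_+)-8k_0^2\Omega+o(|c|+k_0^2)\Big].\tag{21}
$$

Equation (1) contains only the second term in the bracket. The first term dominates at small $k_0$, and for $c>0$ it has the opposite sign.

For many atoms and $\Omega\ll k_F^2$, with $k_F=\pi N/(2L)$, we have $\kappa_--\kappa_+\simeq k_F\Omega/\pi$. The two terms then balance at $k_0^2\simeq7ck_F/(8\pi)$.

### B. One minority atom at any repulsion

Take $k_0=b=0$ and $c>0$, with one atom polarized along $+x$ and $N-1$ along $-x$. We use McGuire's eigenstates [16] in Edwards's determinant form [17]. The leading tail of the minority atom was studied in Ref. [18].

Let $k_1,\dots,k_N$ be distinct real solutions of

$$
e^{ikL}=\frac{k-\lambda+ic/2}{k-\lambda-ic/2},\tag{22}
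$$

with $\lambda$ real and $\sum_tk_t\in(2\pi/L)\mathbb Z$. In coordinates $0<r<L$ relative to the minority atom, the eigenstate is the Slater determinant of the $(N-1)$-dimensional space of orbitals

$$
v(r)=\sum_t\beta_t\,(k_t-\lambda-ic/2)\,e^{ik_tr},\qquad \sum_t\beta_t=0 .
$$

Equation (22) gives $v(L)=v(0)$ and $v'(0)-v'(L)=cv(0)$. It also gives

$$
\int_0^L|v|^2dr=\sum_t\frac{|\beta_t|^2}{\mu_t},\qquad \mu_t=\frac1{L[(k_t-\lambda)^2+c^2/4]+c}.
$$

For a Slater determinant, $C/c^2$ is the squared norm of the functional $v\mapsto v(0)$. Likewise, $D_0/c^3$ is the Gram determinant of the functionals $v(0)$ and $v'(0)$. Here $v(0)=\sum_t\beta_tk_t$, and $v'(0)$ equals $i\sum_t\beta_tk_t^2$ plus a multiple of $v(0)$.

Put $m_j=\sum_t\mu_tk_t^j$ and $I_j=\det(m_{a+a'})_{a,a'=0}^{j-1}$. Imposing $\sum_t\beta_t=0$ amounts to taking a Schur complement, so

$$
C=c^2\frac{I_2}{I_1},\qquad D_0=-D_x=c^3\frac{I_3}{I_1},\qquad \lim_{|q|\to\infty}Lq^8n_{\uparrow\downarrow}=7c^3\frac{I_3}{I_1}.\tag{23}
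$$

The second equality holds because the third atom of a triple must be a majority atom. Since all $\mu_t$ are positive, $I_3>0$ for $N\ge3$. The spin-mixing tail is therefore nonzero at every $c>0$, whereas Eq. (1) gives zero.

For $\lambda=0$, $N$ even and the $N$ roots nearest zero, the odd moments vanish. Then $I_3/I_1=m_2(m_4-m_2^2/m_0)$. As $N\to\infty$ at fixed $p_F=\pi N/L$,

$$
m_0\to\frac2{\pi c}\arctan\frac{2p_F}c,\qquad m_2\to\frac{p_F}\pi-\frac{c^2m_0}4,\qquad m_4\to\frac{p_F^3}{3\pi}-\frac{c^2m_2}4 .
$$

At small $c$ this agrees with Eq. (21).

## VII. Summary

Equation (19) gives the momentum distribution matrix of the 1D Fermi gas with SOC through $q^{-8}$, with no expansion in the interaction or the SOC. The spin-dependent tail is the sum of the two-body term of Ref. [11] and a three-body term. The latter can dominate and can change the sign of the tail.

The proof concerns a uniform ring at fixed $N$ and $L$. We have not shown that the error is uniform in the thermodynamic limit, and we have not treated traps or the $q^{-9}$ terms.

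## Appendix

### A. Regularity of the eigenstates

We use the Dunkl-type operators of the delta gas [19,20]. They do not commute with the Raman term, but two derivatives can still be gained from them.

Work in a small ball that meets only the walls through its center, and let sums over pairs run over these walls. Multiplying $\Psi$ by $\prod_je^{ik_0x_j\sigma_z^{(j)}}$ gives a function $u$ with

$$
\mathcal Hu=Uu,\qquad \mathcal H=-\Delta+2c\sum_{j<l}\delta(x_j-x_l),
$$

where $U$ is a smooth matrix function. Let $\mathfrak D$ be the set of $v\in W^1_{\rm loc}$ with $\mathcal Hv\in L^2_{\rm loc}$. No permutation symmetry is imposed. Multiplication by $U$ preserves $\mathfrak D$.

Every $v\in\mathfrak D$ is piecewise $W^2$. Indeed, with $J=\frac c2\sum_{j<l}|x_j-x_l|$, the function $e^{-J}v$ has its Laplacian in $L^2_{\rm loc}$.

Let $X_{jl}$ exchange the coordinates $x_j$ and $x_l$, and put

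$$
d_j=\partial_j-\frac c2\sum_{l\ne j}\operatorname{sgn}(x_j-x_l)X_{jl}.
$$

We need two facts about $v\in\mathfrak D$:

1. $d_jv\in W^1_{\rm loc}$.
2. If also $\mathcal Hv\in W^1_{\rm loc}$, then $\mathcal Hd_jv=d_j\mathcal Hv$.

Inside the chambers both are immediate. Near a point lying on a single wall, tangential derivatives commute with $\mathcal H$, and so do the terms of $d_j$ that belong to other walls. It remains to examine

$$
\tilde v(r)=v'(r)-\frac c2\operatorname{sgn}(r)\,v(-r),
$$

where $r$ is the relative coordinate of the wall. Its jump is $[v']-cv(0)=0$, which proves the first fact.

If $\mathcal Hv\in W^1_{\rm loc}$, regularity at a flat interface makes $v$ piecewise $W^3$ near this point, and the equation gives $[v'']=0$. Hence

$$
[\tilde v']=\frac c2\{v'(0^+)+v'(0^-)\}=c\,\tilde v(0),
$$

which is the contact condition. So $\mathcal Hd_jv-d_j\mathcal Hv$ is an element of $W^{-1}_{\rm loc}$ supported in codimension two. Such sets have zero capacity, and the second fact follows.

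Now $\mathcal Hu=Uu\in\mathfrak D$. Therefore $d_ju\in\mathfrak D$ and $\mathcal Hd_ju=d_j(Uu)\in W^1_{\rm loc}$. Applying the second fact again gives $d_ld_ju\in\mathfrak D$.

Thus $u$, $d_ju$ and $d_ld_ju$ are all piecewise $W^2$. Since $d_j-\partial_j$ preserves piecewise regularity, $u$ is piecewise $W^4$.

### B. Derivation of Eq. (3)

On the set $x_1=x_2=x_3$, the derivatives of $\Psi$ up to second order have traces from each of the six adjacent sectors. Let $\Psi_0,\Psi_1,\Psi_2$ be the homogeneous parts of the resulting Taylor polynomials in the two relative coordinates.

Three spin-1/2 indices cannot be antisymmetrized, so $\Psi_0=0$. The contact condition then shows that $\Psi_1$ has no kink and is linear. It also shows that $\Psi_2$ has the same kinks as

$$
\Phi=\frac c2\sum_{i<j\le3}|x_i-x_j|\,\Psi_1^{(ij)},
$$

where $\Psi_1^{(ij)}$ is $\Psi_1$ with $x_i$ and $x_j$ replaced by their mean.

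The function $\Phi$ is harmonic in each sector. By the Schrödinger equation, the Laplacian of $\Psi_2$ is the same constant in all sectors. Hence $\Psi_2-\Phi$ is a polynomial. For $x_2=x_3=x_1+r$, linearity gives $\Psi_1^{(12)}+\Psi_1^{(13)}=\Psi_1/2$. So $\Phi=\frac c4|r|\Psi_1$, which fixes $\varphi$.

For the error, let $G$ be any piecewise $W^{3/2}$ function of the pair and spectator coordinates. Then

$$
\psi(y)G(y+r)=G_\pm(y)+O(|r|^{1/2})\qquad(r\to0^\pm).
$$

To see this, extend $G$ from each chamber. The restrictions of each extension are bounded in $W^1$ and are Hölder continuous in $L^2$ with exponent $1/2$. The chamber differs from the one at $r=0^\pm$ only when another atom lies between $y$ and $y+r$. On this strip a $W^1$ function has norm $O(|r|^{1/2})$.

Applying this to $G=\partial_x^2\xi$ and integrating twice gives Eq. (3). The same estimate applies to $H\xi$ and to all piecewise second derivatives of $\xi$.

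Finally, $\partial_x\xi$ is continuous across every wall. Its trace $-\chi$ is therefore piecewise $W^2$ without jumps, so $\chi\in W^1$.

### C. Derivation of Eq. (11)

Let $\|\Phi\|_+=\|(2q^2+K)^{1/2}\Phi\|$, and let $\|\cdot\|_-$ be the dual norm. For large $|q|$, $\|\Phi\|_+$ is comparable to $\|\Phi\|_{W^1}+|q|\,\|\Phi\|$. For $z$ in the disk, $R=(z+K)^{-1}$ satisfies

$$
|\langle\Phi,R\Phi'\rangle|\le3\|\Phi\|_-\|\Phi'\|_- .
$$

The adjoint $S^\dagger$ is an annihilation operator times a phase. Hence $\|S^\dagger\Phi\|_0\lesssim|q|^{-1}\|\Phi\|_+$ and $\|S^\dagger\Phi\|_1\lesssim\|\Phi\|_+$. We also have the trace inequality $\int dy\,\|P(y)\Phi\|^2\lesssim\|\Phi\|\,\|\Phi\|_{W^1}$. Interpolation and duality give

$$
\|Su\|_-\lesssim|q|^{a-1}\|u\|_{-a}\quad(0\le a\le1),\qquad \|Vu\|_-\lesssim|q|^{-1/2}\|u\|_1 .\tag{24}
$$

Take the trial vector $\Phi_g=S(g/z-qAg/z^2)$, and define $\Phi_f$ in the same way with $\bar z$. By Eq. (10), the residual is

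$$
e_g=Sg-(z+K)\Phi_g=\frac{Sg_2}z+\frac q{z^2}(SBAg+VAg),\qquad g_2=\frac{q^2}zA^2g-Bg .
$$

By Eqs. (4) and (24), its two terms have $\|\cdot\|_-$ norms $O(|q|^{-3})$ and $O(|q|^{-3-\alpha})$.

The norm $\|RKSu\|$ is bounded by a constant times $\|u\|_0$. By Eq. (24), it is also bounded by a constant times $|q|^{-1}\|u\|_1$. Since $\|g_2\|_\alpha$ is bounded, interpolation gives $zRSg_2=Sg_2+O(|q|^{-\alpha})$. Consequently,

$$
\langle e_f,Re_g\rangle=\frac{(f_2,g_2)}{z^3}+O(|q|^{-6-\alpha}).
$$

Insert this into the exact identity

$$
\langle Sf,RSg\rangle=\langle Sf,\Phi_g\rangle+\langle\Phi_f,Sg\rangle-\langle\Phi_f,(z+K)\Phi_g\rangle+\langle e_f,Re_g\rangle .
$$

Collecting powers of $z$, with $KSf=SK_2f$ and $KSg=SK_2g$, gives Eq. (11).

For $M_2$ the proof is the same with $V=0$, because $2q^2+K_2$ is comparable to $q^2+Q^2+H-E_0$.

### D. Derivation of Eq. (17)

Put $u=Af$ and $v=Ag$. In first quantization, $Sv$ is a sum over the choice of the created atom.

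The terms with the same choice in bra and ket give $\langle u,K_2v\rangle$, plus the interaction of that atom with the spectators. By Eq. (3), this interaction is

$$
\frac{2c}L\int dy\,\langle\psi_{\tau'}(y)u_\tau(y),\psi_{\tau'}(y)v_\tau(y)\rangle=8c\,(\operatorname{tr}T)\,\delta_{\sigma\sigma'} .
$$

The other terms give minus the quadratic form of $K$ between $e^{-iqy'}\mathcal U$ and $e^{-iqy}\mathcal V$, divided by $L$. Here $\mathcal U=\psi_\tau(y)u_{\tau'}(y')$ and $\mathcal V=\psi_{\tau'}(y')v_\tau(y)$. The interaction $2c\,\delta(y-y')$ contributes $-2c\Gamma_{u,v}(0)=-8c\tilde T_{\sigma\sigma'}$. With $s=y'-y$, the rest is

$$
-\int ds\,e^{iqs}\big[-q^2\Gamma_{u,v}+q\Gamma_1+\Gamma_0\big],
$$

$$
\Gamma_1=\frac1L\int dy\,\big[i\langle\mathcal U,\partial_{y'}\mathcal V\rangle-i\langle\partial_y\mathcal U,\mathcal V\rangle-2k_0\langle\mathcal U,\sigma_z\mathcal V\rangle\big].
$$

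In the last term, $\sigma_z$ acts on the atom at $y$.

The function $\Gamma_0$ collects the terms with no factor of $q$, including all other delta interactions. It is bounded because $u$ and $v$ are piecewise $W^{5/2}$. It enters with $a=8$ and drops out.

Both $\mathcal U$ and $\mathcal V$ have the profile $2i\varphi'(s)$. Hence

$$
\Gamma_1=\text{const}+4ic\,\tilde T\operatorname{sgn}s+O(|s|^{1/2}),
$$

and it enters with $a=7$. Under Eq. (16), the terms containing $\Gamma_{u,v}$ and $\Gamma_1$ give $-8c\tilde T+8c\tilde T=0$. The total is $8c(\operatorname{tr}T-\tilde T)=8cT$.

### E. Justification of Eq. (16)

We first show that $\rho(s)=\langle\psi^\dagger(0)\psi(s)\rangle$ satisfies

$$
|\partial_s^k\rho(s)|\le C_k\,d(s)^{-k},\qquad d(s)=\min(s,L-s),\quad0<s<L .\tag{25}
$$

The argument uses a coordinate distortion in the spirit of Ref. [21]. Related bounds for Coulomb systems are given in Ref. [22].

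Fix $s_0$ and put $d=d(s_0)$. Let $t(x)$ be the tent function with $t(0)=t(L)=0$ and $t(s_0)=1$. For $|s-s_0|<d/2$, define $\gamma_s(x)=x+(s-s_0)t(x)$. Let $\Psi_s$ be $\Psi$ with $\gamma_s$ applied to every coordinate.

This map preserves the walls. For a large fixed $\mu$, it turns $H+\mu$ into a uniformly coercive form on $W^1$. The coefficients of this form are rational in the slopes $\gamma_s'\in[1/2,3/2]$. Therefore

$$
\Psi_s=(E+\mu)\,G_s\Psi_s,\qquad \partial_s\Psi_s=\sum_j\frac{t(x_j)}{\gamma_s'(x_j)}\,\partial_j\Psi_s ,
$$

where $G_s$ is the transformed resolvent.

The operator in the first equation maps $L^2\to W^1$, and the one in the second maps $W^1\to L^2$. Both are smooth in $s$, with $k$th derivatives of norm $O(d^{-k})$. If $\Psi_s$ is $C^k$ in $W^1$, the second equation makes it $C^{k+1}$ in $L^2$. The first then makes it $C^{k+1}$ in $W^1$. By induction, $\|\partial_s^k\Psi_s\|_{W^1}\lesssim d^{-k}$.

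Now $\rho(s)$ is $N$ times the overlap of the traces of $\Psi_s$ at the fixed points $x_1=0$ and $x_1=s_0$, with weight $\prod_{j\ge2}\gamma_s'(x_j)$. Equation (25) follows.

Next, Sec. V expresses $n(q)$ as a polynomial in $1/q$, plus a finite sum of terms $q^{-a}\int ds\,e^{iqs}\Gamma$, plus $O(|q|^{-8-\alpha})$. From each $\Gamma$, subtract periodic Bernoulli polynomials that reproduce its jumps at $s=0$. Their Fourier coefficients are exactly those in Eq. (16). Subtract also a smooth function that reproduces the remaining polynomial part.

Let $\hat n(q)$ be $n(q)$ minus the polynomial in $1/q$ obtained in this way. Then

$$
\hat n(q)=\sum_jq^{-a_j}\int ds\,e^{iqs}\,\hat\Gamma_j(s)+O(|q|^{-8-\alpha}),\qquad |\hat\Gamma_j(s)|\lesssim|s|^{\beta_j}.
$$

Also, $\hat n(q)=\int ds\,e^{iqs}\hat\rho(s)$, where $\hat\rho(s)$ differs from $\rho(-s)$ by Bernoulli polynomials. So $\hat\rho$ satisfies Eq. (25).

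Take $p=\max_ja_j$. As distributions on the ring,

$$
(i\partial_s)^p\hat\rho=\sum_j(i\partial_s)^{p-a_j}\hat\Gamma_j+\zeta ,
$$

where $\zeta$ has Fourier coefficients $O((1+|q|)^{p-8-\alpha})$.

For a given large $q$, put $\ell=|q|^{\eta-1}$ with $\eta>0$. Let $\theta(s)$ be a fixed smooth cutoff rescaled to equal 1 for $|s|<\ell$ and 0 for $|s|>2\ell$. The Fourier coefficient $q^p\hat n(q)$ splits into three parts:

1. The part $(1-\theta)(i\partial_s)^p\hat\rho$ is smaller than any power of $1/|q|$. By Eq. (25), each integration by parts gains $(|q|\ell)^{-1}=|q|^{-\eta}$.
2. Each part $\theta\,(i\partial_s)^{p-a_j}\hat\Gamma_j$ is $O(|q|^{p-a_j}\ell^{\beta_j+1})$. Since $a_j+\beta_j\ge15/2$, this is $O(|q|^{p-17/2+(\beta_j+1)\eta})$.
3. The part $\theta\zeta$ is $O(|q|^{p-8-\alpha})$. The Fourier coefficients of $\theta$ have bounded absolute sum and decay rapidly beyond $1/\ell\ll|q|$.

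For small enough $\eta$, we obtain $\hat n(q)=O(|q|^{-8-\alpha})$. This completes the derivation of Eq. (19).

### F. A check of the coefficient

This check uses a non-normalizable solution and is not part of the proof. Take two $\uparrow$ atoms at $x_1,x_2$ and one $\downarrow$ atom at $x_3$, without SOC. With $r_j=x_j-x_3$, an exact zero-energy solution is

$$
(r_1-r_2)\Big(1+\frac{c^2}8|r_1r_2|\Big)+\frac c4\Big[|r_1|(r_1-2r_2)+|r_2|(2r_1-r_2)\Big].
$$

It has $T_{\uparrow\uparrow}=2$ and $T_{\downarrow\downarrow}=0$.

Its Fourier transform in $x_3$ has two contributions, $-c\varphi(s)/q^2\pm ic\varphi'(s)/q^3$, with $s=x_1-x_2$. Their squared moduli reproduce $n_\uparrow$. Their interference gives

$$
n_\downarrow-n_\uparrow=2c^2\operatorname{Re}\int ds\,e^{-iqs}\Big(\frac{\varphi}{q^2}-\frac{i\varphi'}{q^3}\Big)^2=\frac{2c^3(6+6+2)}{q^8}=\frac{14c^3T_{\uparrow\uparrow}}{q^8},
$$

in agreement with Eq. (20).
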